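\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\numberwithin{equation}{section}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recall}[equation]{Recall}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\K{\mathbb K}
\def\U{\mathcal U}\def\A{\mathcal A}\def\R{\mathcal R}\def\OO{\mathcal O}
\def\g{\mathfrak g}\def\nn{\mathfrak n}\def\s{\mathfrak s}
\def\f{\mathbf f}\def\B{\mathbf B}\def\CC{\mathbf C}\def\bb{\mathbf b}
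\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{On the imaginary root groups\\ of symmetrizable Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\alpha$ be a positive root of negative norm of a symmetrizable Kac-Moody algebra. We prove that the imaginary root group of $\alpha$ in the maximal Kac-Moody group over any finite field of characteristic $p$ is a free pro-$p$ group of infinite rank. Over an arbitrary field of characteristic $p$ its compact subgroups are free pro-$p$ groups and its Lie algebra is a free restricted Lie algebra. The proof goes through the corresponding part of the integral form of the enveloping algebra, where a free ring takes the place of the polynomial ring of the affine case. We deduce that the whole imaginary subgroup is torsion free, and that over a finite field the closed subgroups of the positive unipotent group have either polynomial or exponential growth.
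\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{intro}

Let $\g$ be a symmetrizable Kac-Moody algebra, $\nn$ its positive part, and $\U_\Z$ the subring of the enveloping algebra $\U(\nn)$ generated by the divided powers of the Chevalley generators $e_i$. A positive root $\alpha$ determines a Hopf algebra over $\Z$,
$$\U_\Z^{(\alpha)}=\U_\Z\cap\U\Big(\bigoplus_{n>0}\g_{n\alpha}\Big),$$
and hence, for every field $k$, a group $G^{(\alpha)}(k)$. These are the root groups from which the positive unipotent subgroup $G^+(k)$ of the maximal Kac-Moody group is built.

Our purpose is to determine these groups in positive characteristic when $(\alpha,\alpha)<0$, the one case which does not reduce to finite or affine type.

\medskip
Divided power forms go back to Kostant \cite{Ko}, who used them to construct the Chevalley groups over $\Z$. In his setting every root is real and $G^{(\alpha)}(k)$ is the additive group of $k$.

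Garland \cite{G} and Mitzman \cite{Mi} found bases of the integral form of the untwisted and twisted affine algebras. Their bases do not display the ring structure of the imaginary part. Damiani and Paolini \cite{DP} showed, for the affine algebras of rank one, that it is a polynomial ring. For $\hat{\mathfrak{sl}}_2$ one has
$$\U_\Z^{(\delta)}=\Z[\hat h_n\mid n>0],\qquad \sum_{n\ge0}\hat h_nu^n=\exp\Big(\sum_{r>0}(-1)^{r-1}\frac{h_r}{r}u^r\Big),$$
and $G^{(\delta)}(k)\cong1+tk[[t]]$. Polynomiality in all affine types can be read from the quantum bases of Beck and Nakajima \cite{BN}. The smaller form generated by the Drinfeld divided powers, also introduced in \cite{DP}, has since been studied in higher rank \cite{P} and in the quantum case \cite{JJ}. We shall not use it.

For a general Cartan matrix the form was defined by Tits \cite{T}, and Rousseau \cite{Ro} gave it a basis of Poincar\'e-Birkhoff-Witt type. This describes $\U_\Z^{(\alpha)}$ as a coalgebra and $G^{(\alpha)}(k)$ as a set, but it describes neither multiplication.

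In characteristic zero, Kac proved that $\bigoplus_{n>0}\g_{n\alpha}$ is a free Lie algebra when $(\alpha,\alpha)<0$ (\cite[Corollary 9.12]{K}; see \cite{M3} and \cite{CCMTZ} for developments). Statements of this kind need not survive reduction modulo $p$. For instance, by \cite[Theorem A]{M3} non-zero root vectors for distinct roots with negative scalar product never commute over $\Q$. If $a_{12}=a_{21}=-3$ this applies to $e_1$ and $[e_1,e_2]$, which commute modulo $2$.

Over finite fields, the pro-$p$ groups $G^+(k)$ have been investigated in \cite{CR} and \cite{M2}, often for $p$ large with respect to the Cartan matrix. Ershov \cite{E} showed that certain Kac-Moody lattices are Golod-Shafarevich, so that by a theorem of Zelmanov \cite{Z} their pro-$p$ completions contain non-abelian free pro-$p$ groups. As far as we know, no root group of negative norm had been identified in positive characteristic.

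\medskip
We obtain the following results, with no restriction on $p$ or on the symmetrizable Cartan matrix (see theorem \ref{main}). Let $k$ have characteristic $p$ and let $(\alpha,\alpha)<0$.

\begin{itemize}
\item[a)] If $k$ is finite, $G^{(\alpha)}(k)$ is the free pro-$p$ group of countably infinite rank. For arbitrary $k$, every compact subgroup of $G^{(\alpha)}(k)$ is a free pro-$p$ group.
\item[b)] Kac's theorem holds over $k$ in the category of restricted Lie algebras.
\item[c)] The subgroup of $G^+(k)$ attached to all the positive imaginary roots is torsion free.
\item[d)] If $k$ is finite, a closed subgroup of $G^+(k)$ either has polynomial growth along the height filtration, or has exponential growth and contains a free pro-$p$ group of rank two.
\end{itemize}
Reduction modulo all primes also gives a lower bound in characteristic zero: if $m=\dim\g_\alpha$ and $n\geq2$, then $\dim\g_{n\alpha}$ is at least the number of Lyndon words of length $n$ in $m+1$ letters (corollary \ref{gens}).

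\medskip
Here is the plan of the paper.

In section \ref{forms} we define the forms and the groups, recall the real and isotropic cases, and introduce the ``negative'' sets of roots to which our method applies.

Section \ref{hopf} concerns an arbitrary graded cocommutative Hopf algebra which is free as an algebra. We show that its compact groups of group-like elements have cohomological dimension at most one. The idea of comparing a subgroup with the ambient group scheme through the acyclicity of the coordinate ring comes from the theory of exact subgroups \cite{CPS}.

Sections \ref{quantum} and \ref{negative} verify that $\U_\Z^{(\alpha)}$ is a free ring, without computing any commutation relation. In section \ref{quantum} we cut Lusztig's quantum form by a slope function, following Reineke \cite{Re}; see \cite{TW} for a categorical counterpart. The comparison with the canonical basis is the triangularity argument familiar from finite and affine type (see \cite{L1}, \cite{BN}).

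In section \ref{negative} the negativity of the scalar product makes the twisted coproduct degenerate to deconcatenation at $v=\infty$, and this forces freeness. This step is modelled on Lusztig's tight monomials \cite{L2} and on the rigidity theorem of Loday and Ronco \cite{LR}. Related freeness results are known for quivers with loops \cite{Bo} and for totally negative Calabi-Yau categories \cite{DHS}.

In section \ref{groups} we return to the Kac-Moody groups and complete the proof of the main theorem.

Appendix \ref{cone} shows that freeness fails for the set of all positive imaginary roots, and appendix \ref{symbols} lists the notation.

\medskip
Two questions are left open. We do not know whether the free generators of $\U_\Z^{(\alpha)}$ can always be chosen as the coefficients of group-like series, as the $\hat h_n$ are. Nor do we determine the image of $G^{(\alpha)}(k)$ in the automorphism group of the building.

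\section{The integral form and its imaginary parts}\label{forms}

We collect here the definitions and the known facts on the integral form. References are \cite{K} for root systems and \cite{Ro}, \cite[Chapter 8]{M1} for the groups.

\begin{notation}\label{km}
$(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix, with $I$ finite, and $\g$ is its Kac-Moody algebra over $\Q$. We set $Q=\bigoplus\Z\alpha_i$ and $Q_+=\sum\N\alpha_i$, and denote the height by $\hgt$. The scalar product is $(\alpha_i,\alpha_j)=d_ia_{ij}$, with $d_i$ positive integers.

$\Delta_+$ and $\Delta_+^{im}$ are the sets of positive and of positive imaginary roots, and $\nn=\bigoplus_{\alpha\in\Delta_+}\g_\alpha$. The subring $\U_\Z$ of $\U=\U(\nn)$ is generated by the $e_i^n/n!$, and $\nn_\Z=\nn\cap\U_\Z$. The coproduct is denoted by $\nabla$.
\end{notation}

\begin{recall}[{\cite[\S2]{Ro}}]\label{pbw}
Let $\mathcal B$ be a homogeneous $\Z$-basis of $\nn_\Z$. To each $x\in\mathcal B$, of weight $\alpha$ say, one can attach elements $x^{[n]}\in\U_\Z$ of weight $n\alpha$ with
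$$x^{[0]}=1,\qquad x^{[1]}=x,\qquad\nabla x^{[n]}=\sum_{a+b=n}x^{[a]}\otimes x^{[b]},$$
in such a way that, for any total order on $\mathcal B$, the ordered monomials $\prod_{x\in\mathcal B}x^{[n_x]}$ form a $\Z$-basis of $\U_\Z$.

The series $\sum x^{[n]}u^n$ is group-like, so its logarithm is primitive. Hence $x^{[n]}\in\U(\bigoplus_{m>0}\g_{m\alpha})$.
\end{recall}

\begin{definition}\label{closed}
A subset $\Psi\subseteq\Delta_+$ is \emph{closed} if $(\Psi+\Psi)\cap\Delta_+\subseteq\Psi$. For such a set we put
$$\nn^\Psi=\bigoplus_{\alpha\in\Psi}\g_\alpha,\qquad\nn_\Z^\Psi=\nn^\Psi\cap\U_\Z,\qquad\U_\Z^\Psi=\U(\nn^\Psi)\cap\U_\Z.$$
For a field $k$ we set $\nn_k^\Psi=k\otimes\nn_\Z^\Psi$ and $\U_k^\Psi=k\otimes\U_\Z^\Psi$. The superscripts $+$, $im$ and $(\alpha)$ stand for the closed sets $\Delta_+$, $\Delta_+^{im}$ and $\Delta_+\cap\N\alpha$.
\end{definition}

\begin{definition}\label{GD}
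Let $D=\bigoplus_{\nu\in Q_+}D_\nu$ be a graded cocommutative Hopf algebra over a field $k$, with $D_0=k$ and all $D_\nu$ finite dimensional. We denote by

i) $D_+$ its augmentation ideal, and $D_{>n}$ the sum of its components of height $>n$;

ii) $P(D)$ its Lie algebra of primitive elements;

iii) $\OO(D)=\bigoplus D_\nu^*$ its graded dual, a commutative Hopf algebra whose elements we also evaluate on $\hat D=\prod D_\nu$;

iv) $G(D)$ the group of all $g=\sum g_\nu\in\hat D$ such that $g_0=1$ and $\nabla g=g\otimes g$.

The normal subgroups $G(D)_{>n}=\{g\mid g_\nu=0\text{ for }0<\hgt\nu\le n\}$ make $G(D)$ a complete topological group.

We write $G^\Psi(k)=G(\U_k^\Psi)$. This is the subgroup $\mathfrak U^{ma}_\Psi(k)$ of the maximal Kac-Moody group $\mathfrak G^{pma}(k)$ of Mathieu and Rousseau.
\end{definition}

\begin{remark}\label{compact}
Let $k$ have characteristic $p$. The discrete group $G(D)/G(D)_{>n}$ embeds in $1+D_+/D_{>n}$, so it is nilpotent and its exponent is a power of $p$. Hence the compact subgroups of $G(D)$ are pro-$p$ groups, and every finitely generated subgroup has compact closure. If $k$ is finite, $G(D)$ itself is compact.
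\end{remark}

\begin{remark}\label{smooth}
Let $\Psi$ be closed. The monomials of \ref{pbw} which involve only elements of $\mathcal B\cap\nn^\Psi$ lie in $\U(\nn^\Psi)$, and by a dimension count they span it over $\Q$. They are therefore a $\Z$-basis of $\U_\Z^\Psi$. It follows that:

i) $\U_k^\Psi$ is a Hopf algebra, and it is a Hopf subalgebra of $\U_k^\Phi$ for every closed $\Phi\supseteq\Psi$;

ii) $\OO(\U_k^\Psi)$ is a polynomial ring, whose monomials are the dual basis;

iii) $P(\U_k^\Psi)=\nn_k^\Psi$. In characteristic $p$ this is a restricted Lie algebra, the $p$-operation being the $p$-th power in $\U_k^\Psi$.
\end{remark}

\begin{example}\label{isotropic}
If $\alpha$ is real, $\U_\Z^{(\alpha)}$ is the ring of divided powers of one root vector.

If $\g$ is affine, $\U_\Z^{(\delta)}$ is a polynomial ring over $\Z$. In rank one see \cite{DP}. In general, specialize at $q=1$ the integral basis of \cite[Theorem 3.13]{BN}: its elements without real factors are the products of Schur functions in commuting families of imaginary root vectors.

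Now let $\g$ be arbitrary and let $\alpha\in\Delta_+$ be isotropic. It is Weyl conjugate to a positive imaginary root of an affine subdiagram \cite[Proposition 5.7]{K}. The standard lifts of the Weyl group preserve Tits' form of $\U(\g)$, whose intersection with $\U$ is $\U_\Z$ \cite{T}. Thus $\U_k^{(\alpha)}$ embeds in a polynomial ring, and so it is a domain, for every field $k$. Moreover $\dim\g_\alpha\le|I|$, by \cite[Corollaries 7.4 and 8.3]{K}.
\end{example}

\begin{definition}\label{neg}
A closed set $\Psi$ is \emph{negative} if $(\beta,\gamma)<0$ for all positive roots $\beta,\gamma$, distinct or not, in the $\Q$-span of $\Psi$.
\end{definition}

\begin{example}
If $\alpha\in\Delta_+$ and $(\alpha,\alpha)<0$, the positive multiples of $\alpha$ form a negative set. A negative set need not lie on a line. If $I=\{1,2,3\}$ and $a_{ij}=-3$ for $i\neq j$, the positive roots in the plane spanned by $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ form one.
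\end{example}

\section{Hopf algebras which are free algebras}\label{hopf}

Throughout this section $D$ is as in definition \ref{GD}, and we assume that, as an algebra, $D=k\la X\ra$ is free on a set $X\subseteq D_+$ of homogeneous elements. Nothing is assumed on the coproducts of these elements. When quoting \cite{MM} we grade by twice the height, so that no signs occur.

\begin{lemma}\label{sub}
A graded Hopf subalgebra $D'\subseteq D$ is a free algebra on any homogeneous subset of $D'_+$ which lifts a basis of $D'_+/(D'_+)^2$.
\end{lemma}
\begin{proof}
$D$ is a free left $D'$-module \cite[Theorem 4.4]{MM}. Therefore
$$0\to\bigoplus_{x\in X}Dx\to D\to k\to0$$
is a free resolution over $D'$, and $\Tor_2^{D'}(k,k)=0$. For a connected graded algebra this space is the space of relations in a minimal presentation.
\end{proof}

\begin{proposition}\label{lie}
If $k$ has characteristic $p$, then $P(D)$ is a free restricted Lie algebra.
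\end{proposition}
\begin{proof}
Let $D'$ be the restricted enveloping algebra of $P(D)$. Its space of primitive elements is $P(D)$, so the natural map $D'\to D$ is injective on primitive elements and hence injective \cite[Theorem 6.11 and Proposition 3.9]{MM}.

Since $P(D)$ generates $D'$, some homogeneous subset $Y\subseteq P(D)$ lifts a basis of $D'_+/(D'_+)^2$. By lemma \ref{sub}, $D'=k\la Y\ra$. Thus the map from the free restricted Lie algebra on $Y$ to $P(D)$ induces an isomorphism of restricted enveloping algebras. Taking primitive elements, it is an isomorphism.
\end{proof}

We turn to the group. Let $\OO=\OO(D)$. The rule $(gf)(u)=f(ug)$ makes $\OO$ a discrete $G(D)$-module, and $G(D)$ acts by algebra automorphisms because its elements are group-like. Cohomology of profinite groups is continuous cohomology.

\begin{lemma}\label{acyclic}
If $\Gamma\subseteq G(D)$ is a compact subgroup, then $H^i(\Gamma,\OO)=0$ for all $i>0$.
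\end{lemma}
\begin{proof}
Let $R_n$ be the subalgebra of $\OO$ generated by the finite dimensional space $(D/D_{>n})^*$. It is stable under $\Gamma$, which acts on it through the finite group $\Gamma_n=\Gamma/(\Gamma\cap G(D)_{>n})$.

Let $\bar k$ be an algebraic closure of $k$ and $z:R_n\to\bar k$ a homomorphism of $k$-algebras. On $(D/D_{>n})^*$ the map $z$ is the evaluation at some $\bar z\in\bar k\otimes D/D_{>n}$. The constant term of $\bar z$ is $z(1)=1$, so $\bar z$ is invertible. For $g\in\Gamma_n$ the homomorphism $z\circ g$ corresponds in the same way to $\bar zg$. Hence the $z\circ g$ ($g\in\Gamma_n$) are pairwise distinct, and Dedekind's lemma on the independence of characters gives
\begin{equation}\label{dedekind}
\sum_{g\in\Gamma_n}z\circ g\ne0.
\end{equation}

The traces $\sum_{g\in\Gamma_n}gf$ ($f\in R_n$) form an ideal of $R_n^{\Gamma_n}$. Suppose that it is proper. As $R_n$ is integral over $R_n^{\Gamma_n}$, the traces then lie in a maximal ideal of $R_n$. By the Nullstellensatz some $z$ kills all of them, against (\ref{dedekind}). So there is $f\in R_n$ with $\sum_g gf=1$.

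If $m_f$ is the multiplication by $f$, this says that $\sum_g g\,m_f\,g^{-1}$ is the identity of $R_n$. Therefore $R_n$ is a direct summand of the induced module $k\Gamma_n\otimes R_n$, and $H^i(\Gamma_n,R_n)=0$ for $i>0$. Finally $\Gamma=\varprojlim\Gamma_n$ and $\OO=\bigcup R_n$, so that $H^i(\Gamma,\OO)=\varinjlim H^i(\Gamma_n,R_n)$ by \cite[I, \S2.2]{S}.
\end{proof}

\begin{proposition}\label{prop}
If $k$ has characteristic $p$, every compact subgroup $\Gamma$ of $G(D)$ is a free pro-$p$ group.
\end{proposition}
\begin{proof}
For $x\in X$ define $\partial_x:\OO\to\OO$ by $(\partial_xf)(u)=f(xu)$. These maps commute with $\Gamma$, and any given $f$ is killed by all but finitely many of them. Since $D_+=\bigoplus_{x\in X}xD$, we have an exact sequence of discrete $\Gamma$-modules
$$0\longrightarrow k\longrightarrow\OO\xrightarrow{\ (\partial_x)_x\ }\bigoplus_{x\in X}\OO\longrightarrow0,$$
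with trivial action on $k$. Cohomology commutes with direct sums of discrete modules, so lemma \ref{acyclic} yields $H^2(\Gamma,k)=0$. As $\F_p$ is a direct summand of $k$, also $H^2(\Gamma,\F_p)=0$. A pro-$p$ group with this property is free \cite[I, \S\S4.1--4.2]{S}.
\end{proof}

\begin{remark}
If $k\ne\F_p$, then $P(D)$ contains commuting pairs $x,\lambda x$ which are independent over $\F_p$, as soon as it is non-zero. So it is not free as a restricted Lie algebra over $\F_p$, and proposition \ref{prop} cannot be obtained by lifting proposition \ref{lie} along the height filtration.
\end{remark}

\section{The quantum integral form and its slopes}\label{quantum}

To apply section \ref{hopf} we have to control the multiplication of $\U_\Z^\Psi$. We shall realize this ring as a specialized subquotient of Lusztig's form.

\begin{notation}\label{rings}
We set
$$\A=\Z[v,v^{-1}],\qquad\A^+=\Z[v+v^{-1}],\qquad\R=\Z[[v^{-1}]],\qquad\K=\Q((v^{-1})).$$
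Observe that
\begin{equation}\label{split}
\Z((v^{-1}))=\A^+\oplus v^{-1}\R.
\end{equation}
A family of vectors in a $\K$-space with a symmetric bilinear form is \emph{almost orthonormal} if its Gram matrix is the identity modulo $v^{-1}\R$.
\end{notation}

\begin{lemma}\label{ao}
Let $C$ be a finite almost orthonormal family. Then $C$ is linearly independent, and for $x$ in its span:

i) if the $\la x,c\ra$ ($c\in C$) all lie in $v^{-1}\R$, or all lie in $\Z((v^{-1}))$, so do the coordinates of $x$;

ii) $\la x,x\ra\ne0$ unless $x=0$;

iii) if the coordinates of $x$ lie in $\A^+$ and $\la x,x\ra\in1+v^{-1}\R$, then $x\in\pm C$.
\end{lemma}
\begin{proof}
The Gram matrix is invertible over $\R$, which gives the independence and i). Let $x\neq0$, let $v^t$ be the highest power of $v$ in its coordinates, and let $a_c$ be the coefficient of $v^t$ in the coordinate of $c$. The leading term of $\la x,x\ra$ is $(\sum a_c^2)v^{2t}$, whence ii). In case iii) we get $t=0$ and $\sum a_c^2=1$. An element of $\A^+$ without positive powers of $v$ is an integer, so $x\in\pm C$.
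\end{proof}

\begin{recall}[{\cite[\S1.2, Theorems 14.2.3, 14.4.3 and 33.1.3]{L1}}]\label{lusztig}
Let $\f_\A=\bigoplus_{\nu\in Q_+}\f_{\A,\nu}$ be Lusztig's divided power form of the positive part of the quantum group, and let $\f=\K\otimes_\A\f_\A$. We use the following facts.

i) $\f_\A/(v-1)\f_\A\cong\U_\Z$ as graded rings.

ii) There is a graded algebra homomorphism $r:\f\to\f\otimes\f$, where
$$(x_1\otimes x_2)(y_1\otimes y_2)=v^{(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2$$
and $|x|$ is the weight of $x$. For $x\in\f_\nu$, the components of $r(x)$ in $\f_\nu\otimes\f_0$ and $\f_0\otimes\f_\nu$ are $x\otimes1$ and $1\otimes x$.

iii) There is a symmetric bilinear form on $\f$, for which distinct weight spaces are orthogonal, such that $\la x,yz\ra=\la r(x),y\otimes z\ra$.

iv) The canonical basis $\B=\bigsqcup\B_\nu$ is a homogeneous, almost orthonormal $\A$-basis of $\f_\A$ containing $1$. Its elements are bar-invariant, so its structure constants lie in $\A^+$.
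\end{recall}

No positivity property of $\B$ will be needed. For the rest of this section we fix an additive map $\theta:Q\to\mathbb R$.

\begin{definition}\label{slope}
The \emph{slope} of $\nu\in Q_+\setminus\{0\}$ is $s(\nu)=\theta(\nu)/\hgt\nu$. We set
$$J_\nu=\sum_{\mu\neq0,\ s(\mu)>s(\nu)}\f_\mu\f_{\nu-\mu},\qquad S_\nu=\{x\in\f_\nu\mid\la x,J_\nu\ra=0\},$$
and $J_0=0$, $S_0=\K$. By lemma \ref{ao},ii), $\f_\nu=S_\nu\oplus J_\nu$. We denote by $\pi$ the projection on the first summand.

We call $\mu$ a \emph{left weight} of $x\in\f_\nu$ if $r(x)$ has a non-zero component in $\f_\mu\otimes\f_{\nu-\mu}$. By \ref{lusztig},iii), for $\nu\neq0$,
\begin{equation}\label{left}
x\in S_\nu\iff\theta(\mu)\le s(\nu)\hgt\mu\ \text{ for every left weight }\mu\text{ of }x.
\end{equation}
\end{definition}

\begin{notation}\label{types}
Fix $\nu\ne0$ and let $c=(\nu_1,\dots,\nu_l)$ be a sequence of non-zero elements of $Q_+$ with sum $\nu$. Its \emph{polygon} $\mathsf p_c$ is the least concave function on $[0,\hgt\nu]$ whose graph lies on or above the points $(\hgt\mu,\theta(\mu))$, where $\mu=\nu_1+\dots+\nu_j$ and $0\le j\le l$. Polygons are ordered pointwise, and there are finitely many of them.

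We put $\f_c=\f_{\nu_1}\cdots\f_{\nu_l}$ and $S_c=S_{\nu_1}\cdots S_{\nu_l}$. We call $c$ a \emph{type} if $s(\nu_1)>\dots>s(\nu_l)$. The letters $\sigma,\tau$ always denote types.
\end{notation}

\begin{lemma}\label{hn}
Let $\tau=(\nu_1,\dots,\nu_l)$ and $\sigma=(\nu'_1,\dots,\nu'_m)$ be types of weight $\nu$.

i) If $x_j\in\f_{\nu_j}$, then $x_1\cdots x_l-\pi(x_1)\cdots\pi(x_l)$ lies in the sum of the $S_{\tau'}$ over the types $\tau'$ with $\mathsf p_{\tau'}>\mathsf p_\tau$.

ii) $J_\nu$ is the sum of the $S_{\tau'}$ over the types $\tau'$ of length at least two.

iii) If $x_j\in S_{\nu_j}$ and $y_j\in S_{\nu'_j}$, then $\la x_1\cdots x_l,y_1\cdots y_m\ra$ is $0$ when $\sigma\neq\tau$ and is $\prod_j\la x_j,y_j\ra$ when $\sigma=\tau$.
\end{lemma}
\begin{proof}
The difference in i) is a sum of products with one factor in some $J_{\nu_j}$. So it lies in a sum of spaces $\f_{c'}$, where $c'$ is obtained from $\tau$ by splitting some $\nu_j$ into $(\mu,\nu_j-\mu)$ with $s(\mu)>s(\nu_j)$. For these $\mathsf p_{c'}>\mathsf p_\tau$.

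On the other hand, given any sequence $c$, adding up its terms between consecutive vertices of $\mathsf p_c$ produces a type $\tau'$ with $\mathsf p_{\tau'}=\mathsf p_c$ and $\f_c\subseteq\f_{\tau'}$. Descending induction on the polygon now gives
$$\f_c\subseteq\sum_{\mathsf p_{\tau'}\ge\mathsf p_c}S_{\tau'}\qquad\text{for all }c.$$
This proves i). It also shows that $J_\nu$ is contained in the sum in ii). The opposite inclusion holds because the first term of a type of length at least two has slope $>s(\nu)$.

For iii), let $x=x_1\cdots x_l$ and $y=y_1\cdots y_m$. A left weight of $x$ has the form $\mu=\sum\mu_j$, with $\mu_j$ a left weight of $x_j$. By (\ref{left}),
$$\theta(\mu)\le\sum_js(\nu_j)\hgt\mu_j\le s(\nu_1)\hgt\mu.$$
Equality forces $\mu_j=0$ for $j>1$, and then $\nu_1-\mu\in Q_+$.

Suppose that $\la x,y\ra\ne0$. Then $\nu_1'$ is a left weight of $x$ and $\nu_1$ is a left weight of $y$. We obtain first $s(\nu_1)=s(\nu'_1)$ and then $\nu_1=\nu'_1$.

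When $\nu_1=\nu_1'$, the equality case shows that the component of $r(x)$ of left weight $\nu_1$ is $x_1\otimes x_2\cdots x_l$. Hence $\la x,y\ra=\la x_1,y_1\ra\la x_2\cdots x_l,y_2\cdots y_m\ra$, and we conclude by induction on $l$.
\end{proof}

\begin{proposition}\label{based}
For every $\nu\in Q_+\setminus\{0\}$:

i) $J_\nu$ is spanned by $\B\cap J_\nu$;

ii) $\f_\A\cap J_\nu=\sum_{\mu\ne0,\ s(\mu)>s(\nu)}\f_{\A,\mu}\f_{\A,\nu-\mu}$;

iii) for $b\in\B_\nu\setminus J_\nu$ the coordinates of $b-\pi(b)$ in $\B$ lie in $v^{-1}\R$. In particular these $\pi(b)$ form an almost orthonormal basis of $S_\nu$.
\end{proposition}
\begin{proof}
First, i) implies iii). Indeed $b-\pi(b)$ lies in $J_\nu$ and has the same scalar products as $b$ with the elements of $\B\cap J_\nu$, so lemma \ref{ao},i) applies.

We prove i) and ii) by induction on $\hgt\nu$. Consider the sequences $\bb=(b_1,\dots,b_l)$ with $l\ge2$, $b_j\in\B_{\nu_j}\setminus J_{\nu_j}$, and $(\nu_1,\dots,\nu_l)$ a type of weight $\nu$. Order them totally, in such a way that a sequence with a strictly larger polygon comes later. Set
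$$M_\bb=b_1\cdots b_l,\qquad E_\bb=\pi(b_1)\cdots\pi(b_l).$$
By the inductive hypothesis and lemma \ref{hn}, the $E_\bb$ form an almost orthonormal basis of $J_\nu$, and
$$M_\bb=E_\bb+\sum_{\bb'>\bb}a_{\bb\bb'}E_{\bb'}.$$
All the $M_\bb$ and $E_\bb$ lie in the $\Z((v^{-1}))$-span of $\B$, which is a ring. By lemma \ref{ao},i), $a_{\bb\bb'}\in\Z((v^{-1}))$.

Fix $\bb$ and run through the $\bb'>\bb$ in increasing order. At each step, by (\ref{split}), we can subtract an $\A^+$-multiple of $M_{\bb'}$ so that the coefficient of $E_{\bb'}$ falls in $v^{-1}\R$. This does not change the earlier coefficients. We end with an element
$$N_\bb\in\Big(M_\bb+\sum_{\bb'>\bb}\A^+M_{\bb'}\Big)\cap\Big(E_\bb+\sum_{\bb'>\bb}v^{-1}\R\,E_{\bb'}\Big).$$
Its coordinates in $\B$ lie in $\A^+$, and $\la N_\bb,N_\bb\ra\in1+v^{-1}\R$. By lemma \ref{ao},iii), $N_\bb\in\pm\B$.

The $N_\bb$ form a basis of $J_\nu$, which proves i). They consequently span $\f_\A\cap J_\nu$ over $\A$. Since every $M_\bb$ belongs to the right hand side of ii), we get ii) as well.
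\end{proof}

\section{The integral form of a negative set}\label{negative}

\begin{notation}\label{zero}
Let $\Psi$ be a negative set, $V$ its $\Q$-span, and $\Phi=\Delta_+\cap V$. Then $\Phi$ is also negative. Choose a $\Q$-linear embedding of $(\Q\otimes Q)/V$ in $\mathbb R$. It gives a map $\theta:Q\to\mathbb R$ with kernel $Q\cap V$.

Let $\f^0$, $\f_\A^0$, $J$ and $S$ be the sums of the $\f_\nu$, $\f_{\A,\nu}$, $J_\nu$ and $S_\nu$ over the $\nu$ with $\theta(\nu)=0$. We set
$$H=\pi(\f_\A^0),\qquad\CC=\pi\big((\B\cap\f^0)\setminus J\big).$$
For $x\in S$ we denote by $\rho(x)$ the component of $r(x)$ in $\f^0\otimes\f^0$.
\end{notation}

\begin{lemma}\label{bialg}
i) $S$ is a subalgebra of $\f^0$, and $\pi:\f^0\to S$ is an algebra homomorphism.

ii) $\rho$ is an algebra homomorphism from $S$ to $S\otimes S$ (with the twisted product), and $\la x,yz\ra=\la\rho(x),y\otimes z\ra$ for $x,y,z\in S$.

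iii) $\CC$ is an almost orthonormal $\K$-basis of $S$ and an $\A$-basis of $H$. Its structure constants lie in $\A^+$.
\end{lemma}
\begin{proof}
$J$ is spanned by the products $xy\in\f^0$ of homogeneous elements with $\theta(|x|)>0$, so it is a two-sided ideal of $\f^0$. By (\ref{left}), a homogeneous element of $\f^0$ is in $S$ exactly when $\theta\le0$ on all its left weights. This condition is stable under products, whence i).

If two left weights of elements of $S$ have their sum in $\ker\theta$, both lie in $\ker\theta$. So $\rho$ is multiplicative on $S$. For $x\in S$ and $y,z\in\f^0$ we have $\la\rho(x),y\otimes z\ra=\la x,yz\ra$, which vanishes if $y$ or $z$ is in $J$. Hence $\rho(x)\in S\otimes S$, and ii) holds.

Finally iii) follows from proposition \ref{based}, since by i) the structure constants of $\CC$ are among those of $\B$.
\end{proof}

\begin{lemma}\label{special}
$H/(v-1)H\cong\U_\Z^\Phi$ as graded rings. Consequently
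\begin{equation}\label{strict}
(\mu,\nu)<0\quad\text{whenever }\mu,\nu\neq0\text{ and }S_\mu,S_\nu\ne0.
\end{equation}
\end{lemma}
\begin{proof}
We have $H\cong\f^0_\A/(\f_\A\cap J)$. By proposition \ref{based},ii) and \ref{lusztig},i),
$$H/(v-1)H\cong\bigoplus_{\theta(\nu)=0}\Big(\U_{\Z,\nu}\Big/\sum_{\theta(\mu)>0}\U_{\Z,\mu}\,\U_{\Z,\nu-\mu}\Big).$$
We show that the natural ring homomorphism from $\U_\Z^\Phi$ to the right hand side is bijective.

Order $\mathcal B$ so that its elements with $\theta>0$ come first. An ordered monomial whose weight is in $\ker\theta$ either lies in $\U_\Z^\Phi$ or begins with a factor on which $\theta$ is positive. This gives surjectivity.

Let $\nn_>$ and $\nn_\le$ be the subalgebras of $\nn$ spanned by the root spaces with $\theta>0$ and with $\theta\le0$. Then $\U=\nn_>\U\oplus\U(\nn_\le)$. If $\theta(\mu)>0$, the space $\U_\mu$ lies in the right ideal $\nn_>\U$, whereas $\U_\Z^\Phi\subseteq\U(\nn_\le)$. This gives injectivity.

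Since $H$ is free over $\A$, it follows that every weight of $S$ is a sum of roots in $\Phi$. This implies (\ref{strict}).
\end{proof}

\begin{proposition}\label{words}
There is a subset $X\subseteq\CC\setminus\{1\}$ such that the words in $X$ give, up to sign, every element of $\CC$ exactly once.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the $\R$-span of $\CC$. By induction on $n$ we construct the set $X_{<n}$ of the elements of $X$ of height $<n$, with the properties:

a) the words in $X_{<n}$ of height $<n$ give, up to sign, every element of $\CC$ of height $<n$ exactly once;

b) $\rho(x)\in x\otimes1+1\otimes x+v^{-1}(\Lambda\otimes\Lambda)$ for all $x\in X_{<n}$.

For $n=1$ we take the empty set. Assume a) and b). By a), a product of homogeneous elements of $\Lambda$ lies in $\Lambda$ provided that its height is $<n$.

Let $w=x_1\cdots x_l$ be a word in $X_{<n}$ of height $n$, so that $l\ge2$. Expand $\rho(w)=\rho(x_1)\cdots\rho(x_l)$ by means of b). Each term has the form
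$$a\,v^e\,y_1\cdots y_l\otimes z_1\cdots z_l,\qquad e=\sum_{i<j}(|z_i|,|y_j|),$$
with $y_j,z_j\in\CC$. Here either $a\in v^{-1}\R$, or $a=1$ and each $y_j\otimes z_j$ is $x_j\otimes1$ or $1\otimes x_j$.

Consider the terms in which both tensor factors have positive height. Both factors then have height $<n$, so they lie in $\Lambda$. By (\ref{strict}) we have $e\le0$, and $e<0$ as soon as $z_i\ne1$ and $y_j\ne1$ for some $i<j$. Therefore
$$\rho(w)-w\otimes1-1\otimes w\equiv\sum_{0<j<l}x_1\cdots x_j\otimes x_{j+1}\cdots x_l\pmod{v^{-1}(\Lambda\otimes\Lambda)}.$$

Let $w'=x'w''$ be a second word in $X_{<n}$ of height $n$, with first letter $x'$. The words of height $<n$ are almost orthonormal by a). So
$$\la w,w'\ra=\la\rho(w),x'\otimes w''\ra$$
is congruent modulo $v^{-1}\R$ to $1$ if $w$ and $w'$ are the same word, and to $0$ otherwise. The coordinates of $w$ in $\CC$ lie in $\A^+$. By lemma \ref{ao},iii), $w\in\pm\CC$, and distinct words give distinct elements of $\CC$.

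Let $X_{<n+1}$ consist of $X_{<n}$ and of the elements of $\CC$ of height $n$ not obtained in this way. Then a) holds for $n+1$. If $x$ is a new letter and $w_1,w_2$ are non-empty words of total height $n$, then
$$\la\rho(x),w_1\otimes w_2\ra=\la x,w_1w_2\ra\in v^{-1}\R,$$
because $w_1w_2$ is, up to sign, an element of $\CC$ other than $x$. Lemma \ref{ao},i), applied to the family of the $w_1\otimes w_2$, gives b) for $x$.
\end{proof}

\begin{theorem}\label{ring}
If $\Psi$ is negative, $\U_\Z^\Psi$ is a free associative ring on a set of homogeneous elements of non-zero weight.
\end{theorem}
\begin{proof}
Proposition \ref{words} gives $H=\A\la X\ra$, so $\U_\Z^\Phi\cong\Z\la X\ra$ by lemma \ref{special}.

By remark \ref{smooth},i) and lemma \ref{sub}, $\U_k^\Psi$ is then a free algebra for every field $k$. Its Hilbert series $h$ does not depend on $k$, and neither does the series $1-h^{-1}$ which counts its generators.

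Let $\mathfrak a$ be the augmentation ideal of $\U_\Z^\Psi$. Each weight component of $\mathfrak a/\mathfrak a^2$ is thus a finitely generated abelian group having the same dimension over all fields, and so it is free. A homogeneous lift of a basis of $\mathfrak a/\mathfrak a^2$ generates $\U_\Z^\Psi$, and a comparison of ranks shows that it does so freely.
\end{proof}

\begin{corollary}\label{gens}
Let $\alpha\in\Delta_+$ have negative norm, let $m=\dim\g_\alpha$, and let $c_n$ be the number of free generators of $\U_\Z^{(\alpha)}$ of weight $n\alpha$. Then $c_{dn}\ge c_n\ge m$ for all $d,n>0$. Moreover
$$\dim\g_{n\alpha}\ \ge\ \frac1n\sum_{d\mid n}\mu(d)\,(m+1)^{n/d}\qquad\text{for all }n\ge2,$$
where $\mu$ denotes here the M\"obius function.
\end{corollary}
\begin{proof}
Let $p$ be a prime and $D=\U^{(\alpha)}_{\F_p}$. The primitive elements of $\OO(D)$ of weight $n\alpha$ are the linear forms on $D_{n\alpha}$ which vanish on $D_+^2$. They form a space of dimension $c_n$. The map $\xi\mapsto\xi^p$ is $\F_p$-linear, preserves primitivity, and is injective by remark \ref{smooth},ii). Hence $c_{pn}\ge c_n$. This holds for every prime, and $c_1=m$, so the first claim follows.

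Over $\Q$ the free generators can be chosen in $\nn^{(\alpha)}$, by lemma \ref{sub}. So $\nn^{(\alpha)}$ contains a free Lie algebra with $m$ generators in each weight $n\alpha$. The dimensions $l_n$ of its components satisfy
$$\prod_{n>0}(1-t^n)^{l_n}=1-\frac{mt}{1-t}=\frac{1-(m+1)t}{1-t},$$
and Witt's formula gives the stated value of $l_n$ for $n\ge2$.
\end{proof}

\section{The imaginary subgroups in characteristic $p$}\label{groups}

In this section $k$ is a field of characteristic $p$. By theorem \ref{ring}, the results of section \ref{hopf} apply to $D=\U_k^\Psi$ for every negative set $\Psi$.

\begin{proposition}\label{rank}
If $k$ is finite and $\alpha\in\Delta_+$ has negative norm, then $G^{(\alpha)}(k)$ is a free pro-$p$ group of countably infinite rank.
\end{proposition}
\begin{proof}
The group is free by proposition \ref{prop}, and it has a countable basis of neighbourhoods of $1$. It remains to find infinitely many continuous homomorphisms from it to the finite group $(k,+)$.

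Let $D=\U_k^{(\alpha)}$ and let $n$ be prime to $p$. By corollary \ref{gens} there is a linear form $\xi_n\ne0$ on $D_{n\alpha}$ which vanishes on $D_+^2$. The map $\chi_n:g\mapsto\xi_n(g_{n\alpha})$ is a continuous homomorphism.

Let $\iota$ be the antipode, and let $\mathsf N$ be the operator which multiplies $D_{j\alpha}$ by $j$. For $u\in D_{n\alpha}$ consider the Dynkin element $\sum\iota(u_{(1)})\mathsf N(u_{(2)})$. It is primitive, since $D$ is cocommutative and $\mathsf N$ is a coderivation, and it is congruent to $nu$ modulo $D_+^2$. Thus $\xi_n$ does not vanish on the primitive elements, and $\xi_n(x)\ne0$ for some $x\in\mathcal B$ of weight $n\alpha$.

The element $\sum_jx^{[j]}$ of $G^{(\alpha)}(k)$ is killed by $\chi_{n'}$ for all $n'<n$, but not by $\chi_n$. Hence the $\chi_n$ are pairwise distinct.
\end{proof}

We now pass from a single ray to the whole of $G^+(k)$, by means of leading terms.

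\begin{notation}\label{lead}
Order $Q_+$ first by height and then lexicographically. This is a well-ordering $\prec$ compatible with addition. For $g\in G^+(k)$, $g\neq1$, the least $\nu\ne0$ with $g_\nu\ne0$ is the \emph{leading weight} of $g$, and $g_\nu$ is its \emph{leading term}.

The relation $\nabla g=g\otimes g$ shows that the leading term is primitive. By remark \ref{smooth},iii), the leading weight of an element of $G^\Psi(k)$ belongs to $\Psi$, for every closed set $\Psi$.
\end{notation}

\begin{proposition}\label{torsion}
An element of $G^+(k)$ with imaginary leading weight has infinite order. In particular $G^{im}(k)$ is torsion free.
\end{proposition}
\begin{proof}
Let $g$ have leading term $x$, of imaginary weight $\alpha$. The algebra $\U_k^{(\alpha)}$ is a domain, by example \ref{isotropic} if $(\alpha,\alpha)=0$ and by theorem \ref{ring} if $(\alpha,\alpha)<0$. So $g^{p^j}=1+(g-1)^{p^j}$ has leading term $x^{p^j}\ne0$. If $n$ is prime to $p$, then $g^{np^j}$ has leading term $nx^{p^j}\ne0$.
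\end{proof}

\begin{definition}\label{growth}
Let $k=\F_q$. The \emph{growth function} of a closed subgroup $\Gamma\subseteq G^+(k)$ is
$$\gamma_\Gamma(n)=\log_q\,[\Gamma:\Gamma\cap G^+(k)_{>n}].$$
\end{definition}

\begin{proposition}\label{alt}
Let $k=\F_q$ and let $\Gamma\subseteq G^+(k)$ be a closed subgroup. Exactly one of the following holds:

i) $\gamma_\Gamma(n)\le|I|\binom{n+|I|}{|I|}$ for all $n$;

ii) $\Gamma$ contains a free pro-$p$ group of rank two, and there is $c>1$ such that $\gamma_\Gamma(n)\ge c^n$ for all large $n$.
\end{proposition}
\begin{proof}
For $\nu\ne0$ let $\Gamma(\nu)$ be the subgroup of the $g\in\Gamma$ with $g_\mu=0$ for $0\prec\mu\prec\nu$. The map $g\mapsto g_\nu$ is a homomorphism from $\Gamma(\nu)$ to the component of weight $\nu$ of $\nn^+_k$. Call $\s_\nu$ its image. Then
$$\gamma_\Gamma(n)=\sum_{0<\hgt\nu\le n}\log_q|\s_\nu|.$$

Suppose that $\s_\alpha$ lies in a $k$-line for every root $\alpha$ of negative norm. Real roots have multiplicity $1$ and isotropic roots have multiplicity at most $|I|$. So every summand is at most $|I|$, and i) holds.

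Otherwise there are a root $\alpha$ of negative norm and $g,h\in\Gamma(\alpha)$ such that $x=g_\alpha$ and $y=h_\alpha$ are linearly independent over $k$. They lie in the lowest non-constant component of the free algebra $\U_k^{(\alpha)}$, so they belong to a set of free generators. In particular the words in $x,y$ are linearly independent.

Consider the continuous homomorphism from $\F_p\la\!\la a,b\ra\!\ra$ to the completion of $\U_k^+$ given by $a\mapsto g-1$, $b\mapsto h-1$. If a non-zero series has lowest homogeneous part $F$, of degree $d$, the component of weight $d\alpha$ of its image is $F(x,y)\ne0$. So the homomorphism is injective. Since $1+a$ and $1+b$ topologically generate a free pro-$p$ group of rank two \cite[I, \S1.5]{S}, so do $g$ and $h$.

Finally, take the standard bracketing of a Lyndon word of length $d$ in two letters. The corresponding iterated commutator of $g,h$ lies in $\Gamma(d\alpha)$, and its component of weight $d\alpha$ is the corresponding Lie monomial in $x,y$. These monomials are linearly independent, and their number $l(d)$ is asymptotic to $2^d/d$. Thus $|\s_{d\alpha}|\ge p^{l(d)}$. As $\gamma_\Gamma$ is non-decreasing, ii) holds.
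\end{proof}

Propositions \ref{lie}, \ref{prop}, \ref{rank}, \ref{torsion} and \ref{alt}, together with theorem \ref{ring} and remark \ref{smooth}, give our main result.

\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac-Moody algebra and $k$ a field of characteristic $p>0$.

i) If $\Psi$ is a negative set of roots, every compact subgroup of $G^\Psi(k)$ is a free pro-$p$ group. This applies to the closure of any finitely generated subgroup, and to $G^\Psi(k)$ itself when $k$ is finite.

ii) If $k$ is finite and $\alpha$ is a positive root with $(\alpha,\alpha)<0$, the imaginary root group $G^{(\alpha)}(k)$ is the free pro-$p$ group of countably infinite rank.

iii) If $\Psi$ is negative, $\nn_k^\Psi$ is a free restricted Lie algebra.

iv) The imaginary subgroup $G^{im}(k)$ is torsion free.

v) If $k$ is finite, a closed subgroup of $G^+(k)$ either has polynomially bounded growth, of degree at most $|I|$, or has exponential growth and contains a non-abelian free pro-$p$ group.
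\end{theorem}

\begin{remark}
An indecomposable symmetrizable Cartan matrix of indefinite type has roots of negative norm \cite[Theorem 5.6]{K}. Therefore every open subgroup of the locally compact group $\mathfrak G^{pma}(\F_q)$ of such a type contains a free pro-$p$ group of infinite rank.
\end{remark}

\begin{remark}
$G^{im}(k)$ is the intersection of the Weyl conjugates of $G^+(k)$ in $\mathfrak G^{pma}(k)$ (see \cite[Chapter 8]{M1}). So it contains every normal subgroup of $\mathfrak G^{pma}(k)$ which lies in $G^+(k)$. Such subgroups measure the failure of Gabber-Kac simplicity and can be non-trivial \cite{M2}. By iv) they are always torsion free.
\end{remark}

\begin{remark}
The word ``restricted'' cannot be dropped from iii). For $0\ne x\in\nn_k^{(\alpha)}$ homogeneous, $x$ and $x^p$ are independent and commute. In particular $\nn_\Z^{(\alpha)}$ is not a free Lie ring, although $\U_\Z^{(\alpha)}$ is a free ring.
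\end{remark}

\appendix

\section{Comparison with the whole imaginary cone}\label{cone}

Definition \ref{neg} involves all the positive roots in the span of $\Psi$, and not only those of $\Psi$. We check here that theorem \ref{ring} fails under the weaker condition.

Let $I=\{1,2\}$ and $a_{12}=a_{21}=-3$. Any two positive imaginary roots have negative scalar product. If $\U(\nn^{im})$ were free on homogeneous generators, all non-constant coefficients of
$$F=\prod_{\beta\in\Delta_+^{im}}(1-e^\beta)^{\dim\g_\beta}$$
would be $\le0$. Put $x=e^{\alpha_1}$ and $y=e^{\alpha_2}$. The denominator identity gives
$$F\equiv\frac{1-x-y+x^4y+xy^4}{(1-x)(1-y)(1-x^3y)(1-xy^3)}\pmod{x^8,\ y^8}.$$
Let $\varphi(a,b)$ be the coefficient of $x^ay^b$ in $(1-x-y+x^4y+xy^4)/((1-x)(1-y))$. It is symmetric in $a,b$. The coefficient of $x^7y^7$ in $F$ is
$$\varphi(7,7)+2\varphi(4,6)+2\varphi(1,5)+\varphi(3,3)+2\varphi(0,2)=1+2+0-1+0=2.$$
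Hence $\U(\nn^{im})$ is not free, already over $\Q$.

\section{List of symbols}\label{symbols}

\begin{tabular}{ll}
$\g,\ \nn,\ \U,\ \U_\Z,\ Q_+,\ \Delta_+,\ \nabla$ & Notation \ref{km}\\
$\mathcal B,\ x^{[n]}$ & Recall \ref{pbw}\\
$\nn_k^\Psi,\ \U_\Z^\Psi,\ \U_k^\Psi$; superscripts $+,\ im,\ (\alpha)$ & Definition \ref{closed}\\
$P(D),\ \OO(D),\ G(D),\ G^\Psi(k)$ & Definition \ref{GD}\\
$\A,\ \A^+,\ \R,\ \K$ & Notation \ref{rings}\\
$\f,\ \f_\A,\ r,\ \B$ & Recall \ref{lusztig}\\
$s(\nu),\ J_\nu,\ S_\nu,\ \pi$ & Definition \ref{slope}\\
$\mathsf p_c,\ \f_c,\ S_c$ & Notation \ref{types}\\
$\Phi,\ S,\ H,\ \CC,\ \rho$ & Notation \ref{zero}\\
$\gamma_\Gamma$ & Definition \ref{growth}
\end{tabular}

\end{document}
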